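\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}

\title[An explicit weight for the Christ--Goldberg operator]{An explicit extremal weight for the Christ--Goldberg maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

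\begin{document}

\begin{abstract}
Cen and Lu recently proved a conjecture of Lerner, Li, Ombrosi and Rivera-R\'ios: for $2\le p<\infty$, the largest multiplier weak-type norm of the Christ--Goldberg maximal operator over weights with $[W]_{A_p}\le t$ is comparable to $t^{1/(p-1)}$. We give a short proof of their theorem, including its dyadic, smooth and periodic refinements. The extremal weight is a regularized power multiplied by a sum of translates of a single $A_1$ weight. It is given by one smooth periodic formula, and the estimate of its characteristic has only two cases. The same formula also yields their sharp bounds for families of bounded overlap, for all $1<p<\infty$ at once.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and motivations}
Power weights show that the strong-type $A_p$ bound for the maximal operator is optimal. They fall short for the multiplier weak-type bound, where the known extremal weights have peaks at many scales. The main work in a sharpness proof is then to estimate the characteristic of such a weight. In this note we build the weight so that a single peak is all that has to be examined.

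Let $1<p<\infty$ and $p'=p/(p-1)$, and write $\avg f_Q=|Q|^{-1}\int_Qf$ for the average over an axis-parallel cube $Q\subset\R^n$. A scalar weight $w$ lies in the class $A_p$ of Muckenhoupt~\cite{Muck} if
\[
 [w]_{A_p}=\sup_Q\avg w_Q\avg{w^{-1/(p-1)}}_Q^{p-1}<\infty .
\]
A matrix weight $W$ is a locally integrable function whose values are, almost everywhere, positive definite $d\times d$ matrices. Its characteristic is
\[
 [W]_{A_p}=\sup_Q\frac1{|Q|}\int_Q
 \big\langle\norm{W(x)^{1/p}W(\cdot)^{-1/p}}_{\op}^{p'}\big\rangle_Q^{p/p'}\dd x .
\]
The maximal operator of Christ and Goldberg~\cite{CG,Goldberg} acts on $\mathbf f\in L^p(\R^n,\C^d)$ by
\begin{equation}\label{eq:def}
 M_{W,p}\mathbf f(x)=\sup_{Q\ni x}\big\langle|W(x)^{1/p}W^{-1/p}\mathbf f|\big\rangle_Q .
\end{equation}
When $d=1$ this is $M_{w,p}f=w^{1/p}M(w^{-1/p}f)$, where $M$ is the Hardy--Littlewood maximal operator. Scalar examples serve for every $d$, because
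\begin{equation}\label{eq:embed}
 [wI_d]_{A_p}=[w]_{A_p},\qquad M_{wI_d,p}(f\mathbf e)=M_{w,p}f\quad(\mathbf e\in\C^d,\ |\mathbf e|=1).
\end{equation}

For all $n,d\ge1$ and $W\in A_p$ one has
\begin{equation}\label{eq:strong}
 \norm{M_{W,p}}_{L^p\to L^p}\lesssim_{n,d,p}[W]_{A_p}^{1/(p-1)}\qquad(1<p<\infty).
\end{equation}
This is due to Buckley~\cite{Buckley} for scalar weights and to Isralowitz and Moen~\cite[Theorem~1.3]{IM} for matrix weights. A proof with no restriction on $n$ is given in~\cite[Remark~3.5]{LLOR}.

Weak-type bounds for $M_{w,p}$ go back to Muckenhoupt and Wheeden~\cite{MW}. Quantitative matrix versions were obtained in~\cite{CIMPR} for $p=1$ and in~\cite{CS} for $p>1$. Lerner, Li, Ombrosi and Rivera-R\'ios showed that the endpoint bound is optimal~\cite{LLORend}. They also proved the sharp estimate~\cite[Theorem~1.1]{LLOR}
\begin{equation}\label{eq:weaklow}
 \norm{M_{W,p}}_{L^p\to L^{p,\infty}}\lesssim_{n,d,p}[W]_{A_p}^{2/p}\qquad(1<p<2).
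\end{equation}
For the corresponding questions on singular integrals, see Bu, Yang and Yuan~\cite{BYY}. The upper bounds \eqref{eq:strong} and \eqref{eq:weaklow} are the only results we quote without proof.

\subsection{The original problem and the main results}
The following question was raised in~\cite{LLOR}, just before Theorem~1.3 there.

\begin{problem}[Lerner--Li--Ombrosi--Rivera-R\'ios]\label{prob}
For $p\ge2$, does \eqref{eq:strong} remain sharp when the target $L^p$ is replaced by $L^{p,\infty}$?
\end{problem}

That theorem gave the lower bound $t^{1/(p-1)}(\log(e+t))^{-1/p}$ over weights of characteristic at most $t$. Cen and Lu~\cite{CL} removed the logarithm and so answered Problem~\ref{prob} affirmatively. Our purpose is to give a simpler proof of their result.

A superscript $\mathcal F$ on $M_{W,p}$ or $M_{w,p}$ means that the supremum in \eqref{eq:def} runs only over cubes of the family $\mathcal F$. Characteristics are always taken over all cubes. We denote the standard dyadic grid by $\mathcal D$.

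\begin{theorem}[{Sharp weak-type estimate, \cite[Theorem~1.1]{CL}}]\label{thm:main}
For $n,d\ge1$, $2\le p<\infty$ and $t\ge1$,
\begin{align*}
 \sup_{[W]_{A_p}\le t}\norm{M_{W,p}}_{L^p\to L^{p,\infty}}&\eqsim_{n,d,p}t^{1/(p-1)},\\
 \sup_{[w]_{A_p}\le t}\norm{M^{\mathcal D}_{w,p}}_{L^p\to L^{p,\infty}}&\eqsim_{n,p}t^{1/(p-1)}.
\end{align*}
Moreover, one can find a smooth positive $1$-periodic function $u_t$ on $\R$ and a function $0\le f_t\in C_c^\infty((0,1/2)^n)$ such that, with $w_t(x)=u_t(x_1)$,
\[
 [w_t]_{A_p}\le t,\qquad \norm{f_t}_{L^p}=1,\qquad
 \norm{M^{\mathcal D}_{w_t,p}f_t}_{L^{p,\infty}}\gtrsim_{n,p}t^{1/(p-1)}.
\]
\end{theorem}

Our example also gives the second theorem of~\cite{CL} with little extra work. A countable family $\mathcal F$ of cubes has \emph{overlap at most $K$} if $\sum_{Q\in\mathcal F}\one_Q\le K$ almost everywhere.

\begin{theorem}[{Bounded overlap, \cite[Theorem~1.2]{CL}}]\label{thm:overlap}
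Let $n,d,K\ge1$ be integers, $1<p<\infty$ and $t\ge1$. With suprema over $[W]_{A_p}\le t$ and over families $\mathcal F$ of overlap at most $K$,
\begin{align*}
 \sup\norm{M^{\mathcal F}_{W,p}}_{L^p\to L^p}&\eqsim_{n,d,p}\min\{(Kt)^{1/p},t^{1/(p-1)}\},\\
 \sup\norm{M^{\mathcal F}_{W,p}}_{L^p\to L^{p,\infty}}&\eqsim_{n,d,p}\min\{(Kt)^{1/p},t^{1/(p-1)},t^{2/p}\}.
\end{align*}
Both lower bounds are attained, up to constants, by a weight $w_tI_d$ and a function $h_t\mathbf e$ that do not depend on $K$, where $h_t\ge0$ and $\norm{h_t}_{L^p}=|\mathbf e|=1$. The families can be taken to be dyadic chains $\mathcal F_1\subseteq\mathcal F_2\subseteq\cdots$ with $\#\mathcal F_K\le K$ and with finite union.
\end{theorem}

\begin{remark}[The method and its sources]
The general shape of the example is not new. Plateaux at the points of a geometric sequence, with tails decaying like the reciprocal of the distance, were introduced in~\cite{LLORend} and combined with the power $|x|^{p-1}$ in~\cite{LLOR}. Cen and Lu removed the logarithm by adding a uniform floor and spreading the test function over many scales. We keep these features, and our test function is the truncated power familiar from Buckley's example~\cite{Buckley}. In those constructions the weight is defined piecewise or through a distance function, and its characteristic is estimated according to the position of an interval among the pieces. Reflection then makes the weight periodic, and in~\cite{CL} mollification and rescaling follow.

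The new step is to write the weight as $r^{p-1}\Phi$, where $r$ is a regularization of $|\sin\pi x|$ and $\Phi$ is a constant plus a positive combination of translates of \emph{one} peak. Sums and translations do not increase $A_1$ constants, so the positions of the peaks play no role in the $A_1$ estimate for $\Phi$. This classical stability under sums is the one behind the iteration of Rubio de Francia~\cite{RdF}. The characteristics of the two factors then add rather than multiply, because on any interval either $r$ is nearly constant or $\Phi$ has bounded average. No reflection, mollification or rescaling of the weight is needed, and Theorem~\ref{thm:overlap} requires no separate construction for $p<2$.
\end{remark}

\subsection{Organization}
Section~\ref{sec:main} defines the weight, states its properties and deduces the two theorems. These properties are verified in Section~\ref{sec:aux}. Sections~\ref{subsec:overlap} and~\ref{subsec:lift} concern only Theorem~\ref{thm:overlap}.

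\subsection{Notation}
The spaces $L^p$ and $L^{p,\infty}$ refer to Lebesgue measure, with $\norm h_{L^{p,\infty}}=\sup_{\lambda>0}\lambda|\{|h|>\lambda\}|^{1/p}$. Subscripts on $\lesssim$, $\gtrsim$ and $\eqsim$ list the parameters on which the implied constants may depend. Without a subscript the constants are absolute. Intervals are bounded and have positive length. We put $|x|_\infty=\max_i|x_i|$ and write $x=(x_1,x')\in\R\times\R^{n-1}$, ignoring the second factor when $n=1$.

\section{Proofs of the main results}\label{sec:main}
\subsection{The weight and the auxiliary lemmas}
For $0<\varepsilon<1$ let
\[
 r_\varepsilon(x)=(\varepsilon^2+\sin^2\pi x)^{1/2}\qquad(x\in\R).
\]
This function is smooth, $1$-periodic, $\pi$-Lipschitz and at most $2$, and
\begin{equation}\label{eq:r}
 \max\{\varepsilon,2\dist(x,\Z)\}\le r_\varepsilon(x)\le\varepsilon+\pi|x|.
\end{equation}
Integrating the lower bound over a period gives
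\begin{equation}\label{eq:rint}
 \int_0^1\frac1{r_\varepsilon}\le1+\log\frac1\varepsilon,\qquad \int_0^1\frac{\varepsilon}{r_\varepsilon^2}\le2 .
\end{equation}
Fix integers $1\le N\le L$ and put $\delta=8^{-N}$, $\tau=8^{-L}$. For Theorem~\ref{thm:main} only the case $L=N$ is needed. Define the peak $S$, the sum $\Phi$ and the weight $u$ by
\begin{equation}\label{eq:weight}
 S=\frac{\delta}{r_\delta^2}+\frac1{Nr_\delta},\qquad
 \Phi(x)=1+\sum_{j=1}^N2^{-j}S(x-2^{-j}),\qquad
 u=r_\tau^{p-1}\Phi .
\end{equation}
All three are smooth, positive and $1$-periodic. The test function is
\[
 g(x)=x^{-1}\one_{(8^{-L},\,4^{-L})}(x),
\]
and the relevant intervals are
\[
 I_j=[0,2^{-j}),\qquad A_j=[2^{-j-1},2^{-j}),\qquad E_j=[2^{-j}-\delta,2^{-j}).
\]
The $A_j$ are pairwise disjoint, and $E_j\subset A_j\subset I_j$ for $1\le j\le N$.

\begin{lemma}[Two kinds of intervals]\label{lem:two}
Let $0<\varepsilon<1$, let $I$ be an interval and let $R=\sup_Ir_\varepsilon$. Then either $r_\varepsilon\ge R/2$ on $I$, or every measurable $1$-periodic $F\ge0$ satisfies
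\begin{equation}\label{eq:two}
 \avg F_I\le\frac{15}R\int_{-R/2}^{R/2}F\le\frac{30}R\int_0^1F .
\end{equation}
\end{lemma}

\begin{lemma}[The sum of peaks]\label{lem:Phi}
The function $\Phi$ has the following properties:
\begin{enumerate}
\item[(a)] $\avg\Phi_I\lesssim N\inf_I\Phi$ for every interval $I$;
\item[(b)] $\Phi\le3$ on $[0,4^{-N}]$, and $\int_{-s}^s\Phi\lesssim s$ for $0<s\le1$.
\end{enumerate}
\end{lemma}

\begin{proposition}[The weight and its test function]\label{prop:u}
For $1<p<\infty$,
\begin{equation}\label{eq:Ap}
 [u]_{A_p}\lesssim_pN+L^{p-1},\qquad \int_\R g^pu\lesssim_pL .
\end{equation}
Furthermore,
\begin{align}
 u\,\avg g_{I_j}^p&\gtrsim_p2^jL^p\quad\text{on }A_j\qquad(1\le j\le L),\label{eq:A}\\
 u\,\avg g_{I_j}^p&\gtrsim_pL^p/\delta\quad\text{on }E_j\qquad(1\le j\le N).\label{eq:E}
\end{align}
\end{proposition}

The last lemma is used only to obtain chains of cubes in Theorem~\ref{thm:overlap}. It is taken from~\cite[Lemma~2.3]{CL}, and we include a short proof.

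\begin{lemma}[Radial lifting]\label{lem:lift}
Let $q(x)=|x|_\infty^n$ on $\R^n$. Then $[u\circ q]_{A_p}\lesssim_{n,p}[u]_{A_p}$.
\end{lemma}

\subsection{Upper bounds}
Restricting the family of cubes decreases the maximal function, and the weak norm is at most the strong norm. Hence \eqref{eq:strong} gives the upper bounds in Theorem~\ref{thm:main} and the term $t^{1/(p-1)}$ in Theorem~\ref{thm:overlap}. The term $t^{2/p}$ comes from \eqref{eq:weaklow} when $p<2$, and it is at least $t^{1/(p-1)}$ otherwise. Finally, if $\mathcal F$ has overlap at most $K$, H\"older's inequality on each cube gives
\begin{align*}
 \norm{M^{\mathcal F}_{W,p}\mathbf f}_{L^p}^p
 &\le\sum_{Q\in\mathcal F}\int_Q\big\langle|W(x)^{1/p}W^{-1/p}\mathbf f|\big\rangle_Q^p\dd x\\
 &\le[W]_{A_p}\sum_{Q\in\mathcal F}\int_Q|\mathbf f|^p\le K[W]_{A_p}\norm{\mathbf f}_{L^p}^p .
\end{align*}

\subsection{The sharp lower bound when \texorpdfstring{$p\ge2$}{p >= 2}}
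\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:embed} and the upper bounds, it is enough to produce $w_t$ and $f_t$. Take $L=N$ in \eqref{eq:weight} and let $w(x)=u(x_1)$. Since $p\ge2$, \eqref{eq:Ap} gives
\[
 [w]_{A_p}=[u]_{A_p}\le C_pN^{p-1}
\]
for a constant $C_p\ge1$. Put
\[
 G(x)=g(x_1)\one_{(0,1/2)^{n-1}}(x'),\qquad f=w^{1/p}G,
\]
so that $\norm f_{L^p}^p\lesssim_pN$ by \eqref{eq:Ap}.

Let $1\le j\le N$ and $x\in E_j\times[0,1/2)^{n-1}$. The dyadic cube of side $2^{-j}$ containing $x$ has the form $I_j\times Q'$ with $Q'\subset[0,1/2)^{n-1}$, and the average of $G$ over it is $\avg g_{I_j}$. By \eqref{eq:E}, we therefore have $(M^{\mathcal D}_{w,p}f)^p\gtrsim_pN^p/\delta$ on a set of measure $2^{1-n}N\delta$. Thus
\begin{equation}\label{eq:test}
 \norm{M^{\mathcal D}_{w,p}f}_{L^{p,\infty}}^p\gtrsim_{n,p}N^{p+1}\gtrsim_pN^p\norm f_{L^p}^p .
\end{equation}

The function $f$ is smooth on the open box $U=(8^{-N},4^{-N})\times(0,1/2)^{n-1}$ and vanishes outside it. Choose $\chi_k\in C_c^\infty(U)$ with $0\le\chi_k\uparrow\one_U$. By monotone convergence $M^{\mathcal D}_{w,p}(\chi_kf)\uparrow M^{\mathcal D}_{w,p}f$ pointwise, and so the weak norms converge. Hence \eqref{eq:test} holds, with half the constant, for some nonzero $\chi_kf\in C_c^\infty((0,1/2)^n)$.

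For $t\ge C_p$, choose $N=\lfloor(t/C_p)^{1/(p-1)}\rfloor\eqsim_pt^{1/(p-1)}$, and set $u_t=u$ and $f_t=\chi_kf/\norm{\chi_kf}_{L^p}$. For $1\le t<C_p$, take $u_t=1$ and any fixed $0\le f_t\in C_c^\infty((0,1/2)^n)$ of norm one.
\end{proof}

\subsection{Sharp lower bounds for bounded overlap}\label{subsec:overlap}
\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Again only scalar lower bounds remain to be proved. Suppose that $n\le N\le L$, and let
\[
 w=u\circ q,\qquad G=(g\circ q)\one_{[0,\infty)^n},\qquad h=w^{1/p}G/\norm{w^{1/p}G}_{L^p}.
\]
Consider the chains
\[
 \mathcal F_K=\{Q_i:1\le i\le\min\{K,L/n\}\},\qquad Q_i=[0,2^{-i})^n .
\]
The map $q$ carries Lebesgue measure on $[0,\infty)^n$ to Lebesgue measure on $[0,\infty)$, and $Q_i$ is the preimage of $I_{ni}$ in $[0,\infty)^n$. Hence $\avg G_{Q_i}=\avg g_{I_{ni}}$ and $\norm{w^{1/p}G}_{L^p}^p=\int g^pu\lesssim_pL$.

Let $Q_i\in\mathcal F_K$. By \eqref{eq:A}, $(M^{\mathcal F_K}_{w,p}h)^p\gtrsim_p2^{ni}L^{p-1}$ on the preimage of $A_{ni}$, which has measure $2^{-ni-1}$. If $ni\le N$, then by \eqref{eq:E} the same function is $\gtrsim_pL^{p-1}/\delta$ on the preimage of $E_{ni}$, which has measure $\delta$. These preimages are disjoint for different $i$, so
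\begin{equation}\label{eq:chain}
 \begin{aligned}
 \norm{M^{\mathcal F_K}_{w,p}h}_{L^p}^p&\gtrsim_{n,p}L^{p-1}\min\{K,L\},\\
 \norm{M^{\mathcal F_K}_{w,p}h}_{L^{p,\infty}}^p&\gtrsim_{n,p}L^{p-1}\min\{K,N\}.
 \end{aligned}
\end{equation}

By Lemma~\ref{lem:lift} and \eqref{eq:Ap}, $[w]_{A_p}\le C_{n,p}(N+L^{p-1})$. Given $t$, put
\[
 s=t/(2C_{n,p}),\qquad L=\lfloor s^{1/(p-1)}\rfloor,\qquad N=\min\{L,\lfloor s\rfloor\}.
\]
If $s\ge\max\{n,n^{p-1}\}$, then $n\le N\le L$ and $[w]_{A_p}\le t$. Also $L\eqsim_{n,p}t^{1/(p-1)}$ and $N\eqsim_{n,p}\min\{t,t^{1/(p-1)}\}$, so \eqref{eq:chain} gives both lower bounds. Otherwise $t\lesssim_{n,p}1$, and it suffices to use $w=1$, $h=\one_{[0,1)^n}$ and $\mathcal F_K=\{[0,1)^n\}$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}
\subsection{Two kinds of intervals}
\begin{proof}[Proof of Lemma~\ref{lem:two}]
Suppose that $r_\varepsilon<R/2$ somewhere on $I$. The Lipschitz bound then gives $|I|\ge R/(2\pi)$. By \eqref{eq:r}, every point of $I$ lies within $R/2$ of its nearest integer, and at most $|I|+2$ integers occur in this way. Therefore
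\[
 \int_IF\le(|I|+2)\int_{-R/2}^{R/2}F .
\]
Since $R\le2$, we have $1+2/|I|\le(2+4\pi)/R\le15/R$, and $[-R/2,R/2]$ is covered by two periods. This proves \eqref{eq:two}.
\end{proof}

\subsection{The sum of peaks}
\begin{proof}[Proof of Lemma~\ref{lem:Phi}]
By \eqref{eq:rint}, $\int_0^1S\le2+(1+N\log8)/N\le6$.

(a) Apply Lemma~\ref{lem:two} with $\varepsilon=\delta$. In the first case $\sup_IS\le4\inf_IS$. In the second, $\avg S_I\le180/R$, while $S\ge1/(NR)$ on $I$. Thus
\[
 \avg S_I\le180N\inf_IS\qquad\text{for every interval }I.
\]
The same inequality holds for each translate of $S$ and for the constant $1$. It passes to $\Phi$, because a sum of infima is at most the infimum of the sum.

(b) If $1\le j\le N$ and $|x|\le2^{-j-1}$, then $r_\delta(x-2^{-j})\ge2^{-j}$ by \eqref{eq:r}, and so
\[
 2^{-j}S(x-2^{-j})\le2^j\delta+\frac1N\le\frac2N .
\]
Hence the terms of the sum in \eqref{eq:weight} with $2^{-j}\ge2s$ add up to at most $2$ on $[-s,s]$. When $s=4^{-N}$ these are all the terms, which gives $\Phi\le3$ there. For general $0<s\le1$, we integrate the remaining terms over two periods and obtain
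\[
 \int_{-s}^s\Phi\le6s+12\sum_{2^{-j}<2s}2^{-j}\le54s .\qedhere
\]
\end{proof}

\subsection{The characteristic and the test function}
\begin{proof}[Proof of Proposition~\ref{prop:u}]
\emph{The characteristic.} Write $\sigma=u^{-1/(p-1)}$ and apply Lemma~\ref{lem:two} with $\varepsilon=\tau$. If $r_\tau\ge R/2$ on $I$, then Lemma~\ref{lem:Phi}(a) gives
\[
 \avg u_I\avg\sigma_I^{p-1}\le\frac{\avg u_I}{\inf_Iu}\le2^{p-1}\frac{\avg\Phi_I}{\inf_I\Phi}\lesssim_pN .
\]
Otherwise \eqref{eq:two} is available. Together with Lemma~\ref{lem:Phi}(b), the bound $\Phi\ge1$ and \eqref{eq:rint}, it gives
\[
 \avg u_I\le R^{p-1}\avg\Phi_I\lesssim R^{p-1},\qquad
 \avg\sigma_I\le\avg{1/r_\tau}_I\lesssim L/R .
\]
In this case $\avg u_I\avg\sigma_I^{p-1}\lesssim_pL^{p-1}$. The first estimate in \eqref{eq:Ap} follows.

\emph{The test function.} For $8^{-L}<x<4^{-L}$ we have $r_\tau(x)\le5x$ by \eqref{eq:r}, and $\Phi(x)\le3$ by Lemma~\ref{lem:Phi}(b). Thus $g^pu\le3\cdot5^{p-1}g$. Since $\int g=L\log2$, this is the second estimate in \eqref{eq:Ap}.

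For $1\le j\le L$, the function $g$ vanishes outside $I_j$, so $\avg g_{I_j}=2^jL\log2$. On $A_j$ we have $r_\tau\ge2^{-j}$ by \eqref{eq:r}. Consequently
\[
 u\,\avg g_{I_j}^p\ge(L\log2)^p\,2^j\Phi\qquad\text{on }A_j ,
\]
and \eqref{eq:A} follows from $\Phi\ge1$. If $j\le N$ and $x\in E_j$, then $r_\delta(x-2^{-j})\le5\delta$. Hence $2^j\Phi(x)\ge S(x-2^{-j})\ge1/(25\delta)$, which proves \eqref{eq:E}.
\end{proof}

\subsection{Radial lifting}\label{subsec:lift}
\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $Q$ be a cube of side $\ell$, and put $b=\sup_Q|x|_\infty$ and $a=\max\{b-\ell,0\}$. Then $a\le|x|_\infty\le b$ on $Q$, and the interval $J=(a^n,b^n)$ has length at most $n\ell b^{n-1}$. For $a<y<b$, each of the $2n$ faces of $\{|x|_\infty=y\}$ meets $Q$ in a set of $(n-1)$-dimensional measure at most $\min\{\ell,2y\}^{n-1}$. Since $b\le y+\ell$, we have $\min\{\ell,2y\}\le3\ell y/b$. For measurable $F\ge0$, Fubini's theorem now gives
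\[
 \int_QF\circ q\le2n\Big(\frac{3\ell}b\Big)^{n-1}\int_a^bF(y^n)y^{n-1}\dd y\le2n\,3^{n-1}|Q|\,\avg F_J .
\]
Taking $F=u$ and $F=u^{-1/(p-1)}$ completes the proof.
\end{proof}

\end{document}
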